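\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\partial}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Weaves swept out by conjugate fillings]{Weaves Swept Out by Conjugate Fillings\\ \vspace{0.3cm}{\footnotesize -- A short proof of the Casals--Li comparison --}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casals and Li that the conjugate Lagrangian filling of a triangulated polygon, a grid plabic graph or an $n$-triangulation is Hamiltonian isotopic to the Lagrangian projection of its standard weave. First, an explicit family of graphs over a cotangent fiber turns each black vertex into a trivalent weave vertex. Second, the strands are moved outward, and their crossings draw the rest of the weave. A compactness estimate for the second step replaces three of the four hybrid Reidemeister moves and the inductions built on them.
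\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article gives a short proof of the comparison between conjugate Lagrangian surfaces and Legendrian weaves in \cite[Theorem 1.1]{CL}. It rests on one observation. Apart from its trivalent vertices, the weave of a plabic graph is drawn by the crossings of the strand diagram as the strands move in the direction of their coorientation. A Hamiltonian isotopy of the filling can follow the whole motion at once.

\subsection{Scientific context}
Shende, Treumann, Williams and Zaslow \cite{STWZ} realized the conjugate surface of a plabic graph \cite{GK} as an exact Lagrangian. Casals and Zaslow \cite{CZ} introduced Legendrian weaves, and Casals and Weng \cite{CW} attached a weave to each grid plabic graph. Casals and Li \cite{CL} compared the two constructions. They establish four Reidemeister moves for hybrid surfaces and compose them in separate inductions for each family of graphs. They also use the theorem of Eliashberg and Polterovich on Lagrangian disks \cite{EP} to show that the conjugate filling is well defined. The extension to reduced plabic graphs in \cite[Theorem 5.4]{CLSW} uses the same moves, and the recent survey \cite{Cas} refers to this calculus for the comparison.

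\subsection{Main results}
Let $\mathcal C(\Sigma)$ consist of the plabic graphs of triangulated polygons (the reduced graphs for $\mathrm{Gr}(2,m)$), the grid plabic graphs, which include plabic fences, and the $A_n^*$-graphs of ideal $n$-triangulations. Section \ref{sec:fillings} recalls these graphs, their conjugate fillings $L(\bG)$ and their standard weaves $\ww(\bG)$.

\begin{thm}[Casals--Li]\label{thm:main}
For every $\bG\in\mathcal C(\Sigma)$, the conjugate filling $L(\bG)\subset T^*\Sigma$ is Hamiltonian isotopic to an embedded exact Lagrangian which is the Lagrangian projection of the standard weave $\ww(\bG)$.
\end{thm}

As in \cite{CL}, the isotopy moves the Legendrian boundary. We allow the rows of a grid plabic graph to end in lollipops of either color. The fences of \cite{CL} have white ends, while the rows of \cite{CW} have black right ends. At a black lollipop the conclusion is to be read as follows: the corresponding sheet of $\ww(\bG)$ is closed off by a half-disk, folded back along a cuspidal edge. Some such convention is forced. For a single row with one end of each color, the conormal direction has winding number $0$ along the strand, whereas it has winding number $\pm1$ along the boundary of a one-sheeted weave over a disk.

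{\bf First}, Proposition \ref{prop:vertex} treats a trivalent black vertex. The family of surfaces used there is, up to coordinates, that of \cite[Proposition 3.3]{CL}; we verify its properties by closed formulas. {\bf Second}, Proposition \ref{prop:sweep} follows an outward motion of the strands. Its estimate is a variant of the stretching argument which embeds the trace of a Legendrian isotopy \cite{EG,Ch}. Section \ref{sec:proof} then names a motion for each family and reads off the weave. No result of \cite{CL} or \cite{EP} is used. The theorems of \cite{CL} on cluster coordinates are not discussed here.

\section{Conjugate fillings and weave fillings}\label{sec:fillings}

\subsection{Fillings and their isotopies}
Let $\pi:\ol{T^*\Sigma}=T^*\Sigma\cup T^{*,\infty}\Sigma\to\Sigma$ be the fiberwise radial compactification and $\lambda$ the Liouville form. Let $\rho$ be a boundary defining function, equal to the inverse length of a covector near infinity. Then $\alpha=\rho\lambda$ is smooth up to the boundary.

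\begin{definition}
A \emph{filling} is a compact embedded surface $L\subset\ol{T^*\Sigma}$ which meets $T^{*,\infty}\Sigma$ transversely in $\dd L$, with a smooth function $z$ on $L$ such that $z|_{\dd L}=0$ and $dz=\lambda$ in the interior. Its \emph{front} is the map $(\pi,z):L\to\Sigma\times\R$. Two fillings are \emph{isotopic} if a smooth family of fillings joins them.
\end{definition}

The following standard fact means that we never have to write down a Hamiltonian.

\begin{lemma}\label{lem:ham}
An isotopy of fillings $L_t$ is induced by a Hamiltonian isotopy of $T^*\Sigma$ which extends smoothly to $\ol{T^*\Sigma}$.
\end{lemma}

\begin{proof}
Parametrize the family and let $X$ be its velocity. By Cartan's formula, $\iota_Xd\lambda$ restricts to $d(\dot z-\lambda(X))$ on $L_t$. It suffices to find $H_t$ with $H_t=\dot z-\lambda(X)$ and $dH_t=\iota_Xd\lambda$ at the points of $L_t$. These conditions read
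\[
\rho H_t=\rho\dot z-\alpha(X),\qquad d(\rho H_t)=\dot z\,d\rho+\iota_Xd\alpha-\rho^{-1}d\rho(X)\,\alpha .
\]
The right-hand sides are smooth up to $\dd L_t$, since $X$ is tangent to the boundary. We may thus take $\rho H_t$ smooth and compactly supported on $\ol{T^*\Sigma}$. Then $H_t$ is a classical symbol of order one, so its Hamiltonian vector field extends smoothly and is tangent to the boundary.
\end{proof}

Isotopies of $\Sigma$ act on fillings, so we may redraw diagrams freely.

\subsection{Conjugate Lagrangians}\label{ssec:conj}
The alternating strand diagram of a bipartite graph $\bG$ has a crossing on each edge and a colored region around each vertex. It is cooriented out of the white regions and into the black ones. Choose a smooth function $m$, positive inside the colored regions, which near each point of the diagram is a product of defining functions for the branches through that point. Put
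\[
z=-\sqrt m\ \text{ on white regions},\qquad z=\sqrt m\ \text{ on black regions}.
\]
The \emph{conjugate filling} $L(\bG)$ is the closure of the graph of $dz$. At a crossing choose coordinates with $m=4xy$. The closure is then parametrized by the points $s(\cos^2\vartheta,\sin^2\vartheta)$ and covectors $(\tan\vartheta,\cot\vartheta)$, where $s\in\R$ and $\vartheta\in[0,\pi/2]$. This is the crossing model of \cite[Proposition 4.9]{STWZ}, and it shows that $L(\bG)$ is a filling. The admissible functions $m$ form a convex set, so the isotopy class of $L(\bG)$ does not depend on $m$.

We shall use one family of examples. A \emph{profile} is an arc $(x,\tau,p)$ with $d\tau=p\,dx$ whose projection to the $(x,p)$-plane is an embedding. Its \emph{tube} about the line $y=y_0$ is given by
\begin{equation}\label{eq:tube}
y=y_0+\tau\sin\vartheta,\qquad z=-\tau\cos\vartheta,\qquad (\xi,\eta)=\frac{(-p,\ \sin\vartheta)}{\cos\vartheta},\qquad |\vartheta|\le\frac\pi2 .
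\end{equation}
It satisfies $dz=\xi\,dx+\eta\,dy$, and it is embedded because $x$ and the covector determine $(x,p,\vartheta)$. A profile may end with
\begin{equation}\label{eq:end}
(x,\tau,p)=(x_0+kq^2/2,\ kq,\ 1/q),\qquad q\to0^\pm .
\end{equation}
For every $k\in\R$ the tube then closes up smoothly in $\ol{T^*\R^2}$, with $(|q|,\vartheta)$ as polar coordinates.

If the profile is a graph $\tau(x)$ with simple zeros, the tube is the conjugate filling of a horizontal path, with $m=\tau^2-(y-y_0)^2$. It is white where $\tau>0$ and black where $\tau<0$. Deforming $\tau$ shows that bivalent vertices can be inserted or removed by an isotopy.

\subsection{Legendrian weaves}
A filling is a \emph{weave filling} if two conditions hold.
\begin{enumerate}
\item In the interior its front is a union of graphs, called sheets, with only transverse double curves, transverse triple points, and $D_4^-$-points, modeled on $w\mapsto(w^2,\Re w^3)$ for $w\in\C$.
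\item Each sheet ends as the graph of $-\sqrt m$, with $m$ a defining function of a half-plane.
\end{enumerate}
Its \emph{weave} is the projection of the double curves to $\Sigma$, an edge having color $s_k$ if $k-1$ sheets lie below it. The filling is the Lagrangian projection of the free Legendrian weave with this front, in the sense of \cite[Section 2.3]{CL}. Weaves are taken up to isotopy, and edges of non-adjacent colors move independently.

\begin{remark}
The ends in \cite{CL} are normalized differently, which does not affect the theorem. Their conjugate fillings have the same crossing model, but a logarithmic primitive along the strands. Choose $m$ to match their model near the crossings. Linear interpolation of the two primitives is then constant near the crossings and graphical elsewhere, so it runs through conjugate Lagrangians with fixed boundary.

Their weave sheets end at height $+\infty$. To arrange this, replace $z$ by $\chi(z)$, where $\chi'\geq1$ and $\chi(z)=z$ for $z\le-\epsilon$. Such functions form a convex set. For small $\epsilon$ none of them creates a double point, since a sheet near its boundary is already steeper than any other sheet whose covector has the same direction.
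\end{remark}

\subsection{The standard weaves}\label{ssec:standard}

\subsubsection*{Polygons}
The graph of a triangulated polygon has a white vertex at each vertex of the polygon. It has a black vertex in each triangle, joined to the three corners. Its standard weave is the $2$-weave dual to the triangulation.

\subsubsection*{Grid plabic graphs}
These consist of horizontal rows ending in univalent vertices, called lollipops, and of vertical edges with one end of each color. The weave is defined one column at a time \cite[Section 3.3]{CW}. We describe it by its vertical slices, which are wiring diagrams in the $(y,z)$-plane. Number the rows in a column, and the corresponding wires, by $1,\dots,n$ from the bottom row up.

\begin{itemize}
\item[\emph{Type 1}] (rows only). Each wire meets the others once, in increasing order as $y$ increases. This spells $s_1(s_2s_1)\cdots(s_{n-1}\cdots s_1)$.
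\item[\emph{Type 2}] (an edge between rows $i$ and $i+1$). If the upper end is black, the crossing of wires $i,i+1$ is carried to the top of the column, across wires $i+2,\dots,n$. There it acquires a trivalent vertex whose third edge goes up, and then it is carried back. If the upper end is white, the picture is reflected vertically.
\item[\emph{Type 3}] (a lollipop). As we approach the lollipop, the wire of its row moves monotonically across the other wires, upward in $z$ if the lollipop is white and downward if it is black. Its crossings leave through the top and bottom of the column, after which it meets no other wire.
\end{itemize}

\subsubsection*{$n$-triangulations}
Give each ideal triangle barycentric coordinates with $a+b+c=n$, and cut it along the lines on which a coordinate is an integer. The $A_n^*$-graph has a white vertex in each upright small triangle and a black vertex in each inverted one. It also has a bivalent black vertex on each of the $n$ segments of each side. For $1\le e\le n-1$ put
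\[
V_e=\Big\{(i,j,k)+\tfrac{e+1}{3}(1,1,1)\ :\ i,j,k\in\mathbb Z_{\geq0},\ i+j+k=n-e-1\Big\}.
\]
From each point of $V_e$, three edges of color $s_e$ run perpendicularly toward the three sides. Each stops at the neighboring point of $V_{e+1}$ if there is one, and otherwise continues to the side. Thus $V_1$ consists of trivalent vertices, and three colliding edges form a hexavalent vertex. This is the weave of \cite[Section 3.1]{CZ}.

\section{Two isotopies of fillings}\label{sec:isotopies}

\subsection{The isotopy at a black vertex}

\begin{prop}\label{prop:vertex}
Suppose that every black region is a triangle, and let $\Gamma_0$ be the diagram obtained by a Reidemeister III move across each of them. Then $L(\bG)$ is isotopic to a weave filling $L_0$ of $\Gamma_0$, with $z<0$ in the interior, such that:
\begin{itemize}
\item[(i)] $L_0$ has two sheets over each new triangle and at most one elsewhere. Its weave is a tripod in each new triangle, joining the center to the corners.
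\item[(ii)] Each closed ray from the origin of a cotangent fiber meets the interior of $L_0$ at most once.
\end{itemize}
\end{prop}

\begin{proof}
Work in $T^*\C$, with base coordinate $x$, fiber coordinate $\xi=re^{i\theta}$ and $\lambda=\Re(\bar\xi\,dx)$. Put $\omega=e^{2\pi i/3}$. For a function $\mu(r)$, define a surface $L_\mu$ and a function on it by
\begin{equation}\label{eq:model}
x=\bar\xi^{\,2}-(r^2-\mu)e^{i\theta},\qquad
z=-\tfrac43r^3\sin^2\tfrac{3\theta}2-\int_r^\infty\varrho\,\mu'(\varrho)\,d\varrho .
\end{equation}
Differentiation gives $dz=\lambda$. We let $\mu$ run along the segment from $\mu_0=r^2-r\sqrt{r^2+1}$ to a function $\mu_1$ such that
\[
\mu_1=r^2\ \text{ near }0,\qquad 0<\mu_1'\le2r\ \text{ for }r>0,\qquad \mu_1=\tfrac12-r^{-2}\ \text{ near }\infty .
\]
Each $L_\mu$ is a smooth graph over the $\xi$-plane, hence embedded. It is invariant under multiplication of $(x,\xi)$ by $\omega$ and under complex conjugation. Its Jacobian is
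\begin{equation}\label{eq:jac}
-\det\frac{\dd x}{\dd(r,\theta)}=\mu'(3r^2-\mu)\cos^2\tfrac{3\theta}2+(4r-\mu')(r^2+\mu)\sin^2\tfrac{3\theta}2 .
\end{equation}

\emph{Step 1: the ends.} We have $|x-\mu e^{i\theta}|=2r^2|\sin\frac{3\theta}2|$. Over a bounded set, $L_\mu$ therefore has three ends, in the directions $\omega^j$. Near $\theta=0$ put $v=r^{-2}$ and $\theta=sv$, and let $\dot\mu$ be $d\mu/dv$ at $v=0$. Then
\[
x=\mu(\infty)-3is+O(v),\qquad \Re x=\mu(\infty)-\kappa v+O(v^2),\qquad z=-2\sqrt v\,(\kappa+O(v)),
\]
where $\kappa=\frac32s^2-\dot\mu$ and the error terms are smooth in $(s,v)$. In the coordinates $(s,\sqrt v)$, the $L_\mu$ form a smooth family of surfaces transverse to the boundary at infinity. Their strands are the lines $\Re(\bar\omega^jx)=\mu(\infty)$, cooriented by $\omega^j$. Where $\kappa>0$, the end is the graph of $-\sqrt m$ over the side $\Re x<\mu(\infty)$, with $m$ a defining function. As $\mu(\infty)$ goes from $-\frac12$ to $\frac12$, the three lines perform a Reidemeister III move.

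\emph{Step 2: $L_{\mu_0}$ is conjugate.} Put
\[
\ell_j=1+2\Re(\bar\omega^jx),\qquad u_j=\sqrt{r^2+1}+2\Re(\bar\omega^j\xi),\qquad j\in\mathbb Z/3 .
\]
On $L_{\mu_0}$ we have $x=\bar\xi^{\,2}-\sqrt{r^2+1}\,\xi$, and expansion gives $\ell_j=u_{j+1}u_{j+2}$. Moreover $\xi=\frac16\sum u_j\,d\ell_j$ as covectors. Where no $u_j$ vanishes, $\xi$ is therefore the differential of $\frac13u_0u_1u_2=\pm\frac13\sqrt{\ell_0\ell_1\ell_2}$.

Since $u_j+u_{j+1}>0$, at most one $u_j$ is negative. If none is, then $x$ lies in the triangle where all $\ell_j>0$, and the sign is $+$. If one is, then $x$ lies in a sector opposite a corner of this triangle, and the sign is $-$. So $L_{\mu_0}$ lies in the conjugate Lagrangian of a black triangle with three white sectors, for $m=\ell_0\ell_1\ell_2/9$. It is properly embedded and the latter surface is connected, so they coincide.

\emph{Step 3: gluing.} If $|x|$ is large, so is $r$. The first term of \eqref{eq:jac} and the integral in \eqref{eq:model} are then $O(1/r)$, while $r^3\sin^2\frac{3\theta}2=|x-\mu e^{i\theta}|^2/4r$. Hence there is $R>1$ such that, over $|x|\geq R$ and for every $\mu$ on the segment, $z$ is negative, \eqref{eq:jac} is positive, and $\kappa>0$ at the ends. There $L_\mu$ is a covering of each of the six sectors cut out by the lines, of degree independent of $\mu$. By Step 2, it is the graph of a function $-\sqrt{m_\mu}$ over the three white sectors.

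Around each black region choose a chart onto $\{|x|<2R\}$ in which the strands are the lines $\ell_j=0$, with distinct charts disjoint. Insert $L_\mu$ over $|x|\le\frac32R$. Cut off the motion of the six disjoint strand ends in the rest of the chart, and extend $m_\mu$ over the white regions by a partition of unity. This gives an isotopy of fillings which starts at a conjugate filling of $\bG$. Let $L_0$ be its endpoint.

\emph{Step 4: $L_{\mu_1}$ is a weave.} Now $z<0$ and $\kappa>0$ everywhere, and \eqref{eq:jac} is positive for $r>0$. Near $\xi=0$ we have $x=\bar\xi^{\,2}$ and $z=\frac23\Re\xi^3+\text{const}$, which is a $D_4^-$-point. The number of sheets drops by one when a line is crossed along its coorientation. By Step 3, it is two over the triangle with corners $-\omega^j$ and at most one elsewhere.

The fixed points of conjugation on $L_{\mu_1}$ lie over $x=\mu_1$ or $x=2r^2-\mu_1$, and both values are nonnegative. Conjugation thus exchanges the two sheets over the segment from $0$ to $-1$, and they have equal heights there. The same holds for the other two corners. These three segments cut the triangle into three pieces. On each piece, take the height of the sheet which ends on the outer side and subtract the height of the other sheet. This function is nonnegative on the boundary. It has no interior critical point, as $L_{\mu_1}$ is embedded, so it is positive inside. This proves (i).

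Finally, $\Re(e^{2i\theta}\dd_rx)=2r-(2r-\mu_1')\cos3\theta>0$ for $r>0$. So $x$ is injective on each ray of the $\xi$-plane, which proves (ii).
\end{proof}

\subsection{The isotopy along a motion of the strands}
An \emph{outward motion} of $\Gamma_0$ is a regular homotopy $\Gamma_t$, $t\in[0,T]$, which has positive normal speed in the direction of the coorientation, and in which two branches are never tangent with equal coorientations. We also ask that the surface $\bigcup_t\Gamma_t\times\{t\}$ have only transverse double and triple points.

\begin{prop}\label{prop:sweep}
For every outward motion, $L_0$ is isotopic to a weave filling of $\Gamma_T$. Its weave is the union of the tripods of $L_0$ and the paths traced by the crossings of $\Gamma_t$.
\end{prop}

\begin{proof}
Let $S_0$ be the surface $L_0$, with $z^2$ as boundary defining function. Attach the collar $\dd S_0\times[0,T]$ and map it to $\Sigma$ by the motion. This gives a compact surface $S$ and a map $\pi:S\to\Sigma$ which is a local diffeomorphism away from the $D_4^-$-points. We want a function $h$ equal to $-z^2$ on $S_0$ and to $t$ on the collar.

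To make $h$ smooth, extend $-z^2$ slightly into the collar as $tu$ with $u>0$, and set $h=t((1-\beta)u+\beta)$ on the collar. Here $\beta(t)$ rises from $0$ to $1$ inside $(0,\epsilon)$, with $t\beta'(t)$ uniformly small. On $0\le t\le\epsilon$, the derivative $\dd_th$ has a positive lower bound, and the derivative of $h$ along the strands is $O(\epsilon)$. The level curves there are thus $C^1$-close to $\Gamma_0$. Replacing $\Gamma_t$ by $\pi(h^{-1}(t))$ therefore preserves the hypotheses, and changes the paths of the crossings only by an isotopy.

For $K\geq0$ and $t\in[0,T]$, put
\begin{equation}\label{eq:phi}
\phi(h)=-\sqrt{(e^{Kt}-e^{Kh})/K},
\end{equation}
read as $-\sqrt{t-h}$ when $K=0$. Regard $dh$ as a covector on $\Sigma$, equal to zero at the $D_4^-$-points. Then $P\mapsto(\pi(P),\phi'(h)\,dh_P)$ defines an immersed filling $L_{K,t}$ of $\Gamma_t$, with domain $\{h\le t\}$ and primitive $\phi(h)$. Its boundary is embedded, and $L_{0,0}=L_0$. Differentiating \eqref{eq:phi} gives
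\begin{equation}\label{eq:steep}
\phi'(h_2)\geq e^{K(h_2-h_1)}\,\phi'(h_1)\qquad\text{for }h_1\le h_2<t .
\end{equation}

Suppose that $P\neq Q$, with $h(P)\geq h(Q)$, form a double point of $L_{K,t}$. Their covectors lie on a common ray. By Proposition \ref{prop:vertex}(ii) they are not both interior to $S_0$, so $h(P)\geq0$. In particular $L_{K,0}$ is embedded for every $K$. Consider the set of all pairs $P\neq Q$ in $S$ with
\[
\pi(P)=\pi(Q),\qquad h(P)\geq\max(0,h(Q)),\qquad dh_Q=c\,dh_P\ \text{ for some }c\geq0 .
\]
This set is compact, since $\pi$ is locally injective and $dh\ne0$ near $\{h\geq0\}$. It contains no pair with $h(P)=h(Q)$, since that would be a tangency with equal coorientations. So $h(P)-h(Q)\geq\delta>0$ and $c\le C$ on this set, with $\delta$ and $C$ independent of $K$ and $t$. At a double point, \eqref{eq:steep} gives $c\geq e^{K\delta}$. Hence every $L_{K,t}$ is embedded once $e^{K\delta}>C$.

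Now raise $K$ from $0$ to such a value, keeping $t=0$, and then raise $t$ to $T$. Up to the change of height $\phi$, the front of $L_{K,T}$ is the front of $L_0$ followed by $\bigcup_t\Gamma_t\times\{t\}$. Its weave is as stated.
\end{proof}

\section{From conjugate fillings to the standard weaves}\label{sec:proof}

By Lemma \ref{lem:ham}, Theorem \ref{thm:main} follows from the three isotopies of fillings constructed below.

\subsection{Triangulated polygons}
Apply Proposition \ref{prop:vertex}. Each diagonal of the polygon lies in a quadrilateral face of the strand diagram. This face loses its two black sides and becomes a bigon. The bigon is cooriented inward, and its corners are endpoints of the two neighboring tripods. Push the two sides of each bigon through one another, and move the rest of the diagram outward very slowly. This is an outward motion. The corners of each bigon trace one arc, which joins the two tripods across the diagonal. By Proposition \ref{prop:sweep} we obtain the weave dual to the triangulation.\qed

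\subsection{$n$-triangulations}
We may assume that $\Sigma$ has no boundary; otherwise double it, make symmetric choices, and restrict. In each triangle consider the curves
\[
A_i=\{a=i+s\},\qquad B_j=\{b=j+s\},\qquad C_k=\{c=k+s\},\qquad 0\le i,j,k\le n-1,
\]
cooriented by $da$, $db$ and $dc$. They join up to form $n$ concentric curves around each marked point. To round their corners along the side $c=0$, put $\sigma=a-b$ and count $c$ negatively in the adjacent triangle. Then $2a=n+\sigma-|c|$ and $2b=n-\sigma-|c|$. Replace $|c|$ by a smooth, even, convex function which agrees with it outside a small interval. Once a curve comes within $\frac14$ of its marked point it meets no other curve, and we slow it down so that it never reaches the point.

For $s=\frac25$ these curves form the strand diagram of $\bG$. The white regions are the triangles $\{a<i+s,\ b<j+s,\ c<k+s\}$ with $i+j+k=n-1$. The black regions are the triangles $\{a>i+s,\ b>j+s,\ c>k+s\}$ with $i+j+k=n-2$, together with bigons across the sides. The bigons disappear near $s=\frac12$, and the black triangles undergo Reidemeister III moves at $s=\frac23$. After removing the bivalent vertices, we may therefore take $\Gamma_0$ to be the diagram at $s=\frac34$, with straight tripods centered at $V_1$.

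Now increase $s$ until the curves are disjoint. This is an outward motion. Indeed, inside a triangle the covectors $da,db,dc$ span the plane and sum to zero, and near the side $c=0$ the covectors $da$ and $db$ have opposite $\sigma$-components.

The curves $A_i$ and $B_j$ cross at $(i+s,\,j+s,\,n-i-j-2s)$. This point starts at the end of a tripod leg and moves perpendicularly to the side $c=0$, where it meets the crossing from the adjacent triangle. It passes through $C_k$ when $3s=n-i-j-k$, that is, at a point of $V_e$ with $e=3s-1$. At each passage it enters the region already swept by $C_k$. One more sheet then lies below it, so its color changes from $s_{e-1}$ to $s_e$. The same holds in the other two directions, so Proposition \ref{prop:sweep} yields the standard weave.\qed

\subsection{Grid plabic graphs}
Remove the bivalent black vertices. Arrange that the rows in each column lie at heights $y_1<\dots<y_n$ which are at least $3$ apart, and that near the sides of the column each row is a tube with $\tau\equiv1$. Fix a large $T$. We build the isotopy column by column. Near the sides of every column it will inflate the tubes to $\tau\equiv\sqrt{1+t}$, $t\in[0,T]$, and will otherwise be stationary. The pieces therefore fit together.

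\subsubsection*{Type 1 columns}
Inflate the tubes. Their heights are translates of one strictly convex function of $y$. No two have the same slope $\dd_yz$ at a point, so they stay disjoint. At $t=T$, wires $a$ and $b$ cross at $y=(y_a+y_b)/2$, which is the standard order.

\subsubsection*{Type 2 columns}
By symmetry, suppose that the edge lies on $x=0$ and has its black end on row $i+1$. Make all choices symmetric under $x\mapsto-x$. The proofs of Section \ref{sec:isotopies} apply over the column, with all data independent of $x$ near its sides.

After Proposition \ref{prop:vertex}, we may draw $\Gamma_0$ as follows. The strands cooriented downward are the lines $y=d_b:=y_b-1$. Those cooriented upward are graphs, with heights $u_1(x)\le\dots\le u_n(x)$. They are horizontal, except for two which cross at $x=0$, just above the line $y=d_{i+1}$. These two strands and this line bound the new triangle. One leg of the tripod is vertical, and the other two descend to either side.

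Translate the upward strands up, and the downward strands down, by $\sqrt{1+t}-1$. This is an outward motion, and we apply Proposition \ref{prop:sweep}. Near the sides of the column we have $h=(y-y_a)^2-1$ on row $a$. There we let $K$ decrease to $0$ as a function of $x$, so that the rows become the inflating tubes. They remain translates of a strictly convex function of $y$, and so they remain disjoint.

For $x\neq0$, wires $a<b$ cross once, at $y=(u_a(x)+d_b)/2$. The only exception is that over the triangle wires $i,i+1$ cross along the descending legs. Thus these slices have the standard order. On $x=0$, wires $i,i+1$ coincide along the ray going up from the trivalent vertex, and wires $i+2,\dots,n$ cross this ray.

It remains to slide the vertex up the ray. This is the push-through move of \cite{CZ}, and we realize it directly by embedded Lagrangians. Let $I$ be the segment of the ray from the vertex to a point above all the rows. Let $f(y)$ be the common height of the two sheets along $I$. It is constant near the vertex, and we extend it by that constant below the vertex.

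We claim that for large $K$ every other sheet has $\dd_yz\neq f'(y)$ along $I$. If such a sheet has the same value of $h$ as the pair, it is swept by a downward strand, and the slopes have opposite signs. Otherwise, whichever is higher lies in a collar, where $\dd_yh\ne0$. By compactness and \eqref{eq:steep}, its slope dominates for large $K$.

Write the two-valued height of the pair as $f(y)+g$ on a thin rectangle $N$ around $I$. The derivative $\dd_yg$ is continuous and vanishes on $I$, so $g$ and $\dd_yg$ are as small as we like when $N$ is thin. Choose an isotopy $\psi_s$, supported in $N$ and preserving $x$, which pushes the vertex along $I$ past all the rows. Make the displacement decrease with $|x|$. We can keep the vertical derivative of $\psi_s$ above a positive constant independent of the thickness of $N$. Replace the height of the pair by
\[
f(y)+g\circ\psi_s^{-1}.
\]
The two sheets still have distinct differentials and a single $D_4^-$-point. Their $y$-slopes remain close to $f'(y)$, so the Lagrangian stays disjoint from the other sheets. This is therefore an isotopy of fillings.

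The other wires cross the pair as before, while the crossing of wires $i,i+1$ follows $\psi_s$. It now rises across wires $i+2,\dots,n$, reaches the trivalent vertex, and descends again. This is the standard weave of the column.

\subsubsection*{Type 3 columns}
Suppose that row $j$ ends on the right; a left end is the mirror image. The other rows have $\xi=0$. By \eqref{eq:tube}, they can meet row $j$ only where its profile has $p=0$. For a white lollipop, choose a profile on which $\tau$ decreases from $1$ to $0$, with $p<0$ wherever $\tau<1$.

For a black lollipop, choose a profile made of two arcs. On the first, $\tau$ decreases from $1$ to $-1$. On the second, $p$ increases from $0$ to $\infty$, and $x=X_0(p)$ is increasing with $\int p\,dX_0=1$. Let the arcs be flat where they join. Choose a function $X_1(p)$ which agrees with $X_0$ near $p=0$, increases to a nondegenerate maximum and then decreases, ends as in \eqref{eq:end}, and satisfies $\int p\,dX_1=-1$. For $\nu\in[0,1]$, multiply $p$ by $1-\nu$ on the first arc, and use $(1-\nu)X_0+\nu X_1$ on the second. These are profiles, since the first arc is a graph over $x$ with $p\le0$ and the second is a graph over $p>0$. They all end at $\tau=0$, and they have $|\tau|\le1$ wherever $p=0$. So they define an isotopy of fillings. In the final profile, $\tau$ increases from $1$ up to a cusp and then returns to $0$. By placing the cusp at a large value of $p$, we make $\tau>2$ at the cusp and make the return as short in $x$ as we like. The return is the folded half-disk mentioned after Theorem \ref{thm:main}.

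For either color we now have $p=0$ only where $\tau=1$. Multiply $\tau$ and $p$ by $\sqrt{1+t}$ in all rows. The rows stay disjoint, as in a Type 1 column. In a vertical slice, wire $a$ satisfies
\[
-z^2-y^2=-2y_ay+y_a^2-\tau_a^2 .
\]
The wires thus form an arrangement of straight segments with fixed slopes, in which only wire $j$ moves. It is translated monotonically, up for a white lollipop and down for a black one. For large $T$ it clears all the other wires before it ends or folds back. This is the standard weave of the column. The rows of a plabic fence can be ended one at a time, from the top row down, which adds no vertices.

This completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
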